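\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\rank}{rank}

\title[The coherence criterion in $S^1\times S^2$]{A short proof of the coherence criterion for $(1,1)$-knots in $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the diagrammatic criterion of Lyu and Nie~\cite{LN} for a $(1,1)$-knot in $S^1\times S^2$ to have an L-space surgery. Each implication comes from one exact triangle, and no foliations are constructed.
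\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every rational homology $3$-sphere $Y$ satisfies $\rank\HF(Y)\geq |H_1(Y;\mathbb{Z})|$, and the L-spaces are those for which equality holds. It is usually hard to tell from a picture of a knot whether some surgery on it is an L-space. For $(1,1)$-knots, however, the answer can be read from a Heegaard diagram.

A \textit{$(1,1)$-diagram} $(\Sigma,\alpha,\beta,z,w)$ consists of a genus-one Heegaard diagram for a $3$-manifold $U_\alpha\cup_\Sigma U_\beta$ and two basepoints off the curves. In each solid torus, join $z$ to $w$ by a trivial arc missing the meridional disk bounded by $\alpha$ or $\beta$. The two arcs form the \textit{$(1,1)$-knot} represented by the diagram. The diagram is \textit{reduced} if there is a basepoint in each of its bigons, which can be arranged by an isotopy.

\begin{defn}[\cite{GLV}, Definition 1.1]
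A reduced $(1,1)$-diagram is \textit{coherent} if $\alpha$ and $\beta$ can be oriented so that the boundary of each embedded bigon is an oriented loop. The sign of $\alpha\cdot\beta$ for such orientations is the \textit{sign} of the diagram.
\end{defn}

A knot in $S^3$ is a \textit{positive} (resp.\ \textit{negative}) \textit{L-space knot} if it has an L-space surgery of positive (resp.\ negative) slope; the unknot is both. Greene, Lewallen, and Vafaee proved the following theorem, together with its analogue for lens spaces.

\begin{thm}[\cite{GLV}, Theorem 1.2]
\label{thm:GLV}
A knot in $S^3$ given by a reduced $(1,1)$-diagram is a positive (resp.\ negative) L-space knot exactly when the diagram is coherent of positive (resp.\ negative) sign.
\end{thm}

Lyu and Nie recently extended the criterion to $S^1\times S^2$. The purpose of this paper is to give a simpler proof of their theorem.

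\begin{thm}[\cite{LN}, Theorem 1.4]
\label{thm:main}
Let $K\subset S^1\times S^2$ be represented by a reduced $(1,1)$-diagram. If $K$ is not the local unknot, then $K$ has an L-space surgery if and only if the diagram is coherent. If $K$ is the local unknot, then the diagram has no bigons and $K$ has no L-space surgery.
\end{thm}

Most of the work in~\cite{LN} concerns incoherent diagrams. There, L-space surgeries are excluded by taut foliations, which are obtained by adapting the inductive branched surface constructions of two earlier papers of Lyu (see~\cite{Lyu} and~\cite[Section~3]{LN}). We replace all of this by an observation about four intersection points: an incoherent diagram has two generators of $\HFK(K)$ with the same gradings. Honda's bypass triangle~\cite{EVZ} shows that this cannot happen if $K$ has an L-space surgery. The four points are the corners of a quadrilateral lying in one of Lyu's sink or source tubes, but we use them only to compare gradings. We do not recover the taut foliations, which are a separate and stronger result of~\cite{LN}.

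For coherent diagrams, we keep the idea from~\cite{LN} of re-embedding a Heegaard solid torus in $S^3$, where Theorem~\ref{thm:GLV} applies. Lyu and Nie use Nie's description of the knot by three geodesics~\cite{Nie} to find an infinite twist family of L-space knots, and then apply a limit theorem~\cite[Proposition~7.13]{RR}. We need neither result. Pinching $\beta$ once splits the diagram into two coherent diagrams in $S^3$, and one surgery triangle finishes the argument. Exact triangles along a twisting circle are familiar from the study of twist families; see for instance~\cite{Mot}.

Besides standard facts about Heegaard Floer homology, we quote the ``if'' half of Theorem~\ref{thm:GLV} and two general results on knots in $S^1\times S^2$ from~\cite{RR,NV}, stated in Proposition~\ref{prop:simple}. No result of~\cite{LN} is used. Section~\ref{sec:coherent} treats coherent diagrams. Section~\ref{sec:incoherent} treats incoherent ones and ends with the proof of Theorem~\ref{thm:main}.

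\section{Coherent diagrams split into two L-space knots}
\label{sec:coherent}

The goal of this section is the following.

\begin{prop}
\label{prop:coherent}
If $K\subset S^1\times S^2$ has a reduced, coherent $(1,1)$-diagram with $\alpha\cap\beta\neq\emptyset$, then $K$ has an L-space surgery.
\end{prop}

\subsection{Caps and cups}
\label{subsec:caps}

This subsection applies to a reduced diagram in any ambient manifold. It is essentially contained in~\cite[Section~2.3]{GLV}; we include proofs because that paper assumes $\alpha\cdot\beta\neq0$.

Draw $\alpha$ horizontally on a flat torus, orient it to the right, and cut along it to get an annulus $A$. If $\beta$ meets $\alpha$, it is cut into arcs of three kinds: \textit{caps}, with both ends on the bottom of $A$; \textit{cups}, with both ends on the top; and \textit{vertical arcs}. Caps and cups are the \textit{rainbow arcs}. We draw the vertical arcs without horizontal tangents, and each rainbow arc with exactly one. When $\beta$ is oriented, each rainbow arc runs either rightward or leftward.

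The top and bottom of $A$ contain equally many endpoints, so there are as many caps as cups. Each rainbow arc cuts a bigon off $A$, and this bigon contains a basepoint. The bigon of a cap is disjoint from that of a cup. Therefore \textit{the bigon of each rainbow arc contains exactly one basepoint}, the caps are nested around one basepoint, and the cups are nested around the other.

Adapting a term from~\cite{GLV}, we call the oriented curve $\beta$ \textit{graphic} if, in the universal cover of $\Sigma$, each lift of $\beta$ visits its intersections with each lift of $\alpha$ in order from left to right. This notion also makes sense for diagrams that are not reduced.

\begin{lem}[cf.~\cite{GLV}, Section 2.3]
\label{lem:graphic}
For a reduced $(1,1)$-diagram the following are equivalent:
\begin{enumerate}
\item the diagram is coherent;
\item all caps run in the same direction, and all cups run in the same direction;
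\item for some orientation of $\beta$, all rainbow arcs run rightward;
\item for some orientation, $\beta$ is graphic.
\end{enumerate}
The same orientations work in (3) and (4), and together with $-\alpha$ they orient the boundary of every embedded bigon.
\end{lem}

\begin{proof}
The bigons of rainbow arcs are embedded, so (1) implies (2).

The curve $\beta$ is isotopic to a geodesic, so its total turning is zero. A rightward cap turns by $-\pi$, a rightward cup turns by $\pi$, and the signs are reversed for leftward arcs. As there are equally many caps and cups, (2) implies (3).

Assume (3), and let $\delta$ be an arc of a lift of $\beta$ between successive intersections with a lift $\tilde\alpha$ of $\alpha$. Say $\delta$ lies above $\tilde\alpha$; the other case is symmetric. The highest point of $\delta$ is the top of a cap. There $\delta$ runs rightward, and the disk bounded by $\delta$ and $\tilde\alpha$ lies below it. So $\delta$ goes clockwise around this disk, and ends to the right of where it starts. This proves (4).

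Finally, an embedded bigon lifts to the universal cover. If $\beta$ is graphic, the $\beta$-side of the lift runs from the left corner to the right corner, and $-\alpha$ runs back. So (4) implies (1).
\end{proof}

\subsection{A meridional disk}

For the rest of this section the ambient manifold is $S^1\times S^2$, so $[\beta]=\pm[\alpha]$ in $H_1(\Sigma)$. In the setting of Proposition~\ref{prop:coherent}, orient $\beta$ to be graphic. The deck translation $[\beta]$ moves an intersection point forward along a lift of $\beta$, hence to the right. Thus $[\beta]=[\alpha]$.

Whenever $[\beta]=[\alpha]$, there is a $2$-chain $P$ with boundary $\beta-\alpha$, unique up to a multiple of $[\Sigma]$. We regard $P$ as an integer-valued function on the regions of $\Sigma-(\alpha\cup\beta)$. It rises by one when we cross $\beta$ from its right to its left, and drops by one when we cross $\alpha$ upward. Put
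\[
d=\max P-\min P.
\]

\begin{lem}
\label{lem:P}
Suppose that $\beta$ is graphic and $[\beta]=[\alpha]$.
\begin{enumerate}
\item If the diagram is reduced and $\alpha\cap\beta\neq\emptyset$, then $P$ is minimal only on the bigon of the innermost cap, and maximal only on the bigon of the innermost cup. Hence $|P(z)-P(w)|=d$. Moreover, $d\geq2$.
\item Whether or not the diagram is reduced, there is an isotopy in $\Sigma$ from $\beta$ to $\alpha$ that crosses the basepoints at most $d$ times in total.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Rainbow arcs exist because $\alpha\cdot\beta=0$, and they all run rightward. A region where $P$ is minimal lies above each of its $\alpha$-edges. So it does not touch the top of $A$, and must lie under some cap. It also lies on the right of each of its $\beta$-edges, so it is not directly above a cap. It is therefore the bigon of the innermost cap. The argument for the maximum is symmetric. Finally, $P$ takes three values around any intersection point, so $d\geq 2$.

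(2) We induct on $|\alpha\cap\beta|$. If the curves are disjoint, then $d=1$, and one of the two annuli between them contains at most one basepoint. Otherwise we push $\beta$ across a bigon region, removing two intersection points. We choose a bigon without basepoints if there is one. If there is none, the diagram is reduced, and we choose the bigon of the innermost cap.

The move does not change the order of the remaining intersection points on either curve, so $\beta$ stays graphic. It gives $P$ no new values, since each new region contains part of an old region on which $P$ is unchanged. In the first case, then, no basepoint is crossed and $d$ does not increase. In the second case, one basepoint is crossed and, by (1), the minimum value of $P$ disappears, so $d$ decreases.
\end{proof}

\begin{cor}
\label{cor:disk}
In the setting of Proposition~\ref{prop:coherent}, $\beta$ bounds a meridional disk $D\subset U_\alpha$ that meets $K$ in exactly $d\geq2$ points, all of the same sign.
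\end{cor}

\begin{proof}
Take a collar $\Sigma\times I$ of $\partial U_\alpha$ that meets $K$ in $\{z,w\}\times I$. Place the trace of the isotopy of Lemma~\ref{lem:P}(2) in the collar, and cap it off with a disk bounded by $\alpha$ and disjoint from $K$. The resulting disk $D$ meets $K$ at most $d$ times. The isotopy sweeps out the chain $\pm P$, up to a multiple of $[\Sigma]$, so $|D\cdot K|=|P(z)-P(w)|=d$.
\end{proof}

\subsection{Pinching the diagram}

\begin{lem}
\label{lem:pinch}
In the setting of Proposition~\ref{prop:coherent}, $\beta$ is isotopic in $\Sigma-\{z,w\}$ to the oriented resolution of two simple closed curves $\gamma_1,\gamma_2$ crossing once, such that each diagram $(\Sigma,\alpha,\gamma_i,z,w)$ is reduced and has only rightward rainbow arcs.
\end{lem}

\begin{figure}[!hbt]
\centering
\begin{tikzpicture}[>=stealth,thick]
\draw[blue,->] (0,-.7)--(0,.7);
\draw[blue,->] (1,-.7)--(1,.7) node[right]{$\beta$};
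\draw[dashed] (0,0)--(1,0) node[midway,above]{$e$};
\draw[->,thin] (2.2,0)--(3.2,0);
\draw[orange,->] (5.4,-.7)--(4.4,.7) node[left]{$\gamma_1$};
\draw[violet,->] (4.4,-.7)--(5.4,.7) node[right]{$\gamma_2$};
\end{tikzpicture}
\caption{Pinching $\beta$ along $e$}
\label{fig:pinch}
\end{figure}

\begin{proof}
Let $e\subset\Sigma-\{z,w\}$ be an embedded arc with interior disjoint from $\beta$, joining the left side of $\beta$ to its right side. Shrinking $e$ to a point closes up the two arcs of $\beta-\partial e$ into oriented curves $\gamma_1,\gamma_2$. They cross once, and their oriented resolution is $\beta$; see Figure~\ref{fig:pinch}. It remains to choose $e$.

Suppose two intersection points that are adjacent on $\alpha$ have the same sign. Let $e$ be the segment of $\alpha$ between them. The arcs into which $\alpha$ cuts $\gamma_i$ are then among those into which it cuts $\beta$. So each rainbow arc of $\gamma_i$ runs rightward and encloses a basepoint. A bigon without basepoints would contain an innermost one, bounded by a rainbow arc, so the new diagrams are reduced.

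Otherwise the signs alternate along $\alpha$. Then there is only one cap, since the left ends of two consecutive caps would be adjacent and of the same sign. Also, $P$ takes just two values $k,k+1$ along the bottom of $A$, and hence the values $k+1,k+2$ along the top. There is thus no vertical arc, because $P$ would equal $k+1$ on both sides of it. So $\beta$ consists of one cap and one cup. Let $e$ join the top of the cap to the bottom of the cup through the region between them. As both arcs run rightward, $e$ joins opposite sides of $\beta$. Each $\gamma_i$ now meets $\alpha$ once and has no rainbow arcs.
\end{proof}

\subsection{The surgery triangle}

We recall three results of Ozsv\'ath and Szab\'o.

\begin{prop}
\label{prop:OS}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{OS03})} Changing a positive crossing of a knot in $S^3$ to a negative one lowers the invariant $\tau$ by $0$ or $1$.
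\item \textup{(\cite{OS05,OS11})} If $L\subset S^3$ is a positive L-space knot, then $\tau(L)$ is its genus, and $S^3_n(L)$ is an L-space for all integers $n>2\tau(L)$. If $L$ is a negative L-space knot, then $-\tau(L)$ is its genus, and $S^3_n(L)$ is an L-space for all integers $n<2\tau(L)$.
\item \textup{(\cite{OS04})} For three Dehn fillings of a manifold with torus boundary, along slopes at pairwise distance one, the groups $\HF$ form an exact triangle.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:coherent}]
Take $\gamma_1,\gamma_2$ from Lemma~\ref{lem:pinch}. Since $[\gamma_1]+[\gamma_2]=[\alpha]$ and $\gamma_1\cdot\gamma_2=\pm1$, we have
\[
\alpha\cdot\gamma_1=-\alpha\cdot\gamma_2=\pm1.
\]
By Lemma~\ref{lem:graphic}, the diagrams $(\Sigma,\alpha,\gamma_i,z,w)$ are coherent diagrams in $S^3$ of opposite signs. By Theorem~\ref{thm:GLV}, one of the knots $K_1,K_2$ they represent is a positive L-space knot, and the other is a negative one.

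The complement of a thin neighborhood of $\gamma_1\cup\gamma_2$ is a disk containing $z$ and $w$, and we may take it to be disjoint from $\beta$. Close up $K\cap U_\alpha$ by an arc in this disk, and push the result slightly into $U_\alpha$ to get a knot $J$. The added arc misses $\beta,\gamma_1,\gamma_2$, so filling $U_\alpha$ along these curves turns $J$ into $K,K_1,K_2$ respectively.

The disk $D$ of Corollary~\ref{cor:disk} meets $J$ in $d$ points of the same sign. A twist of $U_\alpha$ along $D$ takes the slope $\gamma_1$ to the slope $\gamma_2$. We can therefore rename $K_1,K_2$ as $K_+,K_-$, in some order, so that $K_+$ is obtained from $K_-$ by a right-handed full twist on $d$ strands oriented in parallel. This twist is undone by changing $d(d-1)/2$ positive crossings, so
\[
0\leq 2\tau(K_+)-2\tau(K_-)\leq d^2-d.
\]
If $K_+$ is the negative L-space knot and $K_-$ the positive one, the first inequality forces both to have genus zero. So in all cases $K_+$ is a positive L-space knot and $K_-$ is a negative one. Put $n=2\tau(K_+)+1>0$. The second inequality and $d\geq2$ give
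\[
n-d^2\leq 2\tau(K_-)-d+1<2\tau(K_-)\leq0.
\]
Hence $S^3_n(K_+)$ and $S^3_{n-d^2}(K_-)$ are L-spaces.

The full twist adds $d^2$ to a framing, so the framing $n$ of $K_+$ and the framing $n-d^2$ of $K_-$ are the same framing of $J$. Perform this surgery on $J\subset U_\alpha$. Filling the result along $\gamma_1$ and $\gamma_2$ gives the two L-spaces above, and filling it along $\beta$ gives a surgery $Y$ on $K$. These three slopes are at pairwise distance one, so
\[
\rank\HF(Y)\leq n+(d^2-n)=d^2.
\]
On the other hand, $Y$ is surgery on the link formed by $K_+$ and the twisting circle, with linking matrix $\left(\begin{smallmatrix}n&d\\ d&0\end{smallmatrix}\right)$. Thus $|H_1(Y;\mathbb{Z})|=d^2$, and $Y$ is an L-space.
\end{proof}

\section{Incoherent diagrams give repeated gradings}
\label{sec:incoherent}

We now turn to the converse.

\begin{prop}
\label{prop:incoherent}
If $K\subset S^1\times S^2$ has a reduced, incoherent $(1,1)$-diagram, then $K$ has no L-space surgery.
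\end{prop}

Let $M$ be the exterior of $K$, and $\mu$ its meridian. For a slope $\lambda$ on $\partial M$, let $K_\lambda$ be the core of the filling $M(\lambda)$, so that $K_\mu=K$. By $\HFK(K_\lambda)$ we mean the sutured Floer homology of $M$ with two sutures of slope $\lambda$, which is defined whatever the homology class of the knot~\cite{Juh}. It is computed from any admissible doubly pointed Heegaard diagram by counting disks that miss both basepoints.

We use two relative gradings. The first is the \textit{sign} of a generator as an intersection point, which the differential reverses. The second is its relative $\mathrm{Spin}^c$ structure $\s$, which the differential preserves. The difference $\s(x)-\s(y)\in H_1(M)$ is the class of a cycle running from $x$ to $y$ along the $\alpha$-curves and back along the $\beta$-curves. We call the pair consisting of $\s$ and the sign the \textit{bigrading}.

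\subsection{Two generators in one bigrading}

\begin{lem}
\label{lem:twins}
If $K\subset S^1\times S^2$ has a reduced, incoherent $(1,1)$-diagram, then $\HFK(K)$ has rank at least $2$ in some bigrading, and total rank at least $4$.
\end{lem}

\begin{figure}[!hbt]
\centering
\begin{tikzpicture}[>=stealth,thick]
\draw[red] (-2.3,0)--(2.3,0) node[right]{$\alpha$};
\draw[blue] (-1.5,0) arc (180:0:1.5);
\draw[blue,->] (-.08,1.5)--(.08,1.5);
\draw[blue] (-.75,0) arc (180:0:.75);
\draw[blue,->] (.08,.75)--(-.08,.75);
\fill (0,.32) circle (1.5pt);
\node[below] at (-1.5,0) {$x_1$};
\node[below] at (-.75,0) {$y_1$};
\node[below] at (.75,0) {$y_2$};
\node[below] at (1.5,0) {$x_2$};
\end{tikzpicture}
\caption{Consecutive caps running in opposite directions}
\label{fig:twins}
\end{figure}

\begin{proof}
By Lemma~\ref{lem:graphic}, two consecutive caps or two consecutive cups run in opposite directions. By symmetry we may assume they are caps. Label their ends $x_1,y_1,y_2,x_2$ as in Figure~\ref{fig:twins}. Then $x_1,y_2$ have one sign, and $y_1,x_2$ have the other. The bigons of the two caps contain the same single basepoint, so for a suitable orientation of $\mu$,
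\[
\s(x_1)-\s(x_2)=\s(y_1)-\s(y_2)=[\mu].
\]
The points $x_1,y_1$ are adjacent on $\alpha$ and have opposite signs. So the segment of $\alpha$ between them has both ends on the same side of $\beta$. In other words, it is a rainbow arc for the diagram with the roles of $\alpha$ and $\beta$ exchanged. By Subsection~\ref{subsec:caps} it cuts off a bigon containing exactly one basepoint, and therefore
\[
\s(x_1)-\s(y_1)=\pm[\mu].
\]
The plus sign gives $\s(y_1)=\s(x_2)$, and the minus sign gives $\s(x_1)=\s(y_2)$. In either case two of the four points have the same bigrading.

It remains to check that $\alpha\cap\beta$ is a basis of $\HFK(K)$. A nonzero periodic domain has boundary $m(\alpha\pm\beta)$ with $m\neq0$. It vanishes on the bigons of the innermost cap and cup, since these contain the basepoints. The two bigons lie on opposite sides of $\alpha$, so the regions across $\alpha$ from them have multiplicities $m$ and $-m$. Hence the diagram is admissible. Since it is reduced, lifts of $\alpha$ and $\beta$ to the universal cover of $\Sigma-\{z,w\}$ meet at most once~\cite[Lemma~1.8]{FM}, and so the differential vanishes.
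\end{proof}

\subsection{The bypass triangle}

In this subsection $K$ is an arbitrary knot in $S^1\times S^2$. We need the following results of Rasmussen--Rasmussen and Ni--Vafaee.

\begin{prop}
\label{prop:simple}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{RR}, Proposition 7.8)} If a knot in $S^1\times S^2$ has an L-space surgery, then all of its non-trivial surgeries are L-spaces.
\item \textup{(\cite{NV}, Proposition 1.2)} If a knot $L$ in an L-space $Y$ has a surgery to $S^1\times S^2$, then $\rank\HFK(L)=|H_1(Y;\mathbb{Z})|$.
\end{enumerate}
\end{prop}

The next lemma is a form of Honda's bypass exact triangle; see~\cite{EVZ} for a published proof of the triangle. We give a direct argument, in which the gradings are easy to follow.

\begin{lem}
\label{lem:bypass}
Suppose $H_2(M)=0$, and write $\mu=\lambda_1+\lambda_2$ with $\lambda_1\cdot\lambda_2=\pm1$. After possibly exchanging the indices, there is a short exact sequence
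\[
0\longrightarrow C_{\lambda_1}\longrightarrow C_\mu\longrightarrow C_{\lambda_2}\longrightarrow0
\]
of chain complexes, where $C_\lambda$ computes $\HFK(K_\lambda)$ and both maps preserve the relative bigradings.
\end{lem}

\begin{proof}
Choose a Heegaard diagram for $M$ on a surface of genus $k$, with curves $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_{k-1}$. Adding a curve of slope $\lambda$ as $\beta_k$, with two nearby basepoints on opposite sides of it, gives a doubly pointed diagram for $K_\lambda$. It is admissible, because $H_2(M)=0$ rules out nonzero periodic domains.

Draw $\lambda_1$ and $\lambda_2$ so that they cross once, inside a small disk $B$ that misses the other curves. Define $C_{\lambda_i}$ using one basepoint in each half of $B-\lambda_i$; its differential counts the disks whose domains miss $B$. Draw $\mu$ as the oriented resolution of $\lambda_1\cup\lambda_2$ inside $B$. Its two strands cut $B$ into three pieces, in which we place points $z,w,v$, with $w$ in the middle piece. Define $C_\mu$ using $z$ and $w$. Each generator of $C_\mu$ has its $\mu$-coordinate on $\lambda_1-B$ or on $\lambda_2-B$. So the generators of $C_\mu$ are those of $C_{\lambda_1}$ together with those of $C_{\lambda_2}$.

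Consider a domain from $\mathbf{x}$ to $\mathbf{y}$ that misses $z$ and $w$. Its boundary does not run along the strand between $z$ and $w$. The rest of $\mu$ is an interval, consisting of $\lambda_1-B$ and $\lambda_2-B$ joined by the strand between $w$ and $v$. The multiplicity at $v$ is the signed number of times that the boundary traverses this strand. It is thus $0$ if $\mathbf{x}$ and $\mathbf{y}$ belong to the same $C_{\lambda_i}$. After ordering the indices suitably, it is $-1$ if $\mathbf{x}\in C_{\lambda_1}$ and $\mathbf{y}\in C_{\lambda_2}$.

Holomorphic disks have non-negative domains, so the generators of $C_{\lambda_1}$ span a subcomplex of $C_\mu$. The differentials of this subcomplex and of the quotient count exactly the disks whose domains miss $B$. Using the same analytic and orientation data in all three diagrams, we identify them with $C_{\lambda_1}$ and $C_{\lambda_2}$. Signs, and the cycles computing differences of $\s$ within each $C_{\lambda_i}$, can be read outside $B$. So they agree with those in $C_\mu$.
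\end{proof}

\begin{cor}
\label{cor:rankone}
If a knot $K\subset S^1\times S^2$ has an L-space surgery, then $\HFK(K)$ has rank at most $1$ in each bigrading.
\end{cor}

\begin{proof}
Since $M$ has a rational homology sphere filling, $H_2(M)=0$. Take $\lambda_1,\lambda_2$ as in Lemma~\ref{lem:bypass}, and use the bigrading of $C_\mu$ on all three complexes. By Proposition~\ref{prop:simple}, the rank of $\HFK(K_{\lambda_i})$ is the number of $\mathrm{Spin}^c$ structures on the L-space $M(\lambda_i)$. The summands belonging to these $\mathrm{Spin}^c$ structures have a common Euler characteristic, equal to $\pm1$~\cite[Proposition~5.1]{OS04}. Hence $\HFK(K_{\lambda_i})\otimes\mathbb{Q}$ is supported in a single sign, and has dimension at most $1$ for each value of $\s$.

Moreover,
\[
\chi(C_{\lambda_1})+\chi(C_{\lambda_2})=\chi(C_\mu)=\chi\bigl(\HF(S^1\times S^2)\bigr)=0,
\]
so the signs for $i=1$ and $i=2$ are opposite. In any one bigrading, the ranks of $\HFK(K_{\lambda_1})$ and $\HFK(K_{\lambda_2})$ therefore sum to at most $1$. By Lemma~\ref{lem:bypass}, this sum bounds the rank of $\HFK(K)$ in that bigrading.
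\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incoherent}]
Combine Lemma~\ref{lem:twins} with Corollary~\ref{cor:rankone}.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every surgery on the local unknot has an $S^1\times S^2$ summand, so none is an L-space. Now consider a reduced diagram of a knot $K$. There are three cases.

If $\alpha\cap\beta=\emptyset$, the diagram has no bigons and is coherent. When $z$ and $w$ lie in the same annulus of $\Sigma-(\alpha\cup\beta)$, $K$ is the local unknot. Otherwise $K$ is $S^1\times\{\mathrm{pt}\}$, whose exterior is a solid torus, so $K$ has a surgery to $S^3$.

If $\alpha\cap\beta\neq\emptyset$ and the diagram is coherent, then $K$ has an L-space surgery by Proposition~\ref{prop:coherent}. In particular, $K$ is not the local unknot.

If the diagram is incoherent, then $K$ has no L-space surgery by Proposition~\ref{prop:incoherent}. Again $K$ is not the local unknot: Lemma~\ref{lem:twins} gives $\rank\HFK(K)\geq4$, whereas for the local unknot this rank equals $\rank\HF(S^1\times S^2)=2$.
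\end{proof}

\begin{rem}
By Proposition~\ref{prop:simple}(1), we also recover the statement from~\cite{LN} that, apart from the local unknot, every non-trivial surgery on a knot in $S^1\times S^2$ with a coherent diagram is an L-space.
\end{rem}

\end{document}
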